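\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Blow-up without bubbling analysis]{Finite time blow-up of biharmonic map flow without bubbling analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Yin that the (extrinsic) biharmonic map flow from $S^4$ can blow up in finite time. The bubbling and neck analysis is replaced by one inequality, valid for every smooth map.
\end{abstract}

\subjclass{58E20 (35J50, 53C43)}
\keywords{biharmonic map flow, finite time blow-up, Pohozaev identity.}

\maketitle

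\section{Introduction}

Let $N$ be a closed Riemannian manifold, isometrically embedded in $\Real^K$, and write $P(y)$ for the orthogonal projection of $\Real^K$ onto $T_yN$. The energy and the bi-tension field of a smooth map $u$ from the unit sphere $S^4$ to $N$ are
\begin{equation*}
E(u)=\int_{S^4}\abs{\triangle_{S^4}u}^2dv,\qquad \tau(u)=P(u)\triangle_{S^4}^2u .
\end{equation*}
The (extrinsic) biharmonic map flow is the gradient flow of $E/2$, namely
\begin{equation}\label{eqn:flow}
\partial_tu=-\tau(u).
\end{equation}

Lamm \cite{Lamm} proved that every smooth initial map gives a smooth solution of (\ref{eqn:flow}) for a short time. Gastel \cite{Ga} and Wang \cite{W07} constructed global weak solutions that are smooth except at finitely many times. For the harmonic map flow from a surface, singular times do occur, as Chang, Ding and Ye \cite{CDY} showed. Qing and Tian \cite{QT} observed that their no neck theorem could be used to prove such results, and Chen and Li \cite{CL} obtained in this way singularities forced by topology. Liu and Yin \cite{LY} carried the idea over to (\ref{eqn:flow}). The purpose of this paper is to give a simpler proof of their theorem.

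\begin{thm}[Liu--Yin]\label{thm:main}
Let $M'$ be a closed manifold of dimension $m>4$ with $\pi_4(M')\neq0$, and let $M=M'\#T^m$ carry any Riemannian metric and any isometric embedding in a Euclidean space. Then there are infinitely many smooth maps $S^4\to M$ from which the flow (\ref{eqn:flow}) becomes singular in finite time.
\end{thm}

The proof also shows that these maps can be taken in distinct homotopy classes, with uniformly bounded energy and with existence times tending to zero.

Liu and Yin define the width $W(u)$ as the diameter of the image of a lift of $u$ to a cover of the target. They construct maps of bounded energy whose homotopy classes contain only maps of very large width. We keep this part of their argument. The difficulty is to bound the width from above along the flow. For this they prove a no neck theorem for approximate biharmonic maps, using $\varepsilon$-regularity, the three circle lemma of \cite{LYneck} and a Pohozaev argument. They then decompose into bubble trees twice, once for the flow and once to bound the widths of the bubbles. We replace all of this by the inequality
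\begin{equation}\label{eqn:width}
W(u)\leq C_0\left(1+E(u)+\norm{\tau(u)}_{L^2(S^4)}\right),
\end{equation}
which holds for every smooth map into every closed target. By (\ref{eqn:width}), a wide map of bounded energy loses energy at a definite rate, so it cannot flow for long.

The idea behind (\ref{eqn:width}) is to regard $u$ as a map on the cylinder $\Real\times S^3$ and to use norms that are $L^2$ on each slice $S^3$ and $L^1$ along the axis. The energy controls the worst nonlinear terms of the equation only in $L^1$. In dimension four this just fails to control two derivatives in $L^2$, because the second derivatives of the fundamental solution have size $\abs{x}^{-2}$. However, the $L^2$ norm of $\abs{x}^{-2}$ on a hyperplane at distance $s$ from the origin is a multiple of $s^{-1/2}$, which is integrable at $s=0$. In the mixed norm, therefore, a linear estimate bounds the tangential derivatives, and no smallness is needed. The Pohozaev identity, applied on each slice, then bounds the derivative along the axis.

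In Section \ref{sec:length} we carry this out and bound the mean length of the images of the meridians. Section \ref{sec:width} deduces (\ref{eqn:width}), and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The analysis uses only integration by parts, spherical harmonics and the Sobolev embedding theorem on $S^3$.

\begin{rem}
Estimating the tangential derivatives first and the radial one by a Pohozaev identity is a well known scheme. See Lin and Wang \cite{LW} for harmonic maps and \cite{HM,WZ,LR,LYneck} for biharmonic maps. The identities (\ref{eqn:paneitz}) and (\ref{eqn:poho}) below appear in equivalent forms in \cite{LY}. What we add is Lemma \ref{lem:linear}, which lets the scheme run on the whole sphere at once.

No neck theorems have also been proved for spherical targets \cite{BL}, for polyharmonic maps \cite{AY} and for general domain metrics \cite{CZ}. Cheung and Hong \cite{CH} used one to prove the analogue of Theorem \ref{thm:main} for the $n$-harmonic flow. For Sacks--Uhlenbeck type equations with homogeneous targets, Di Matteo and Lamm \cite{DL} derive diameter estimates from conservation laws. None of these results is used here, and we neither need nor reprove the no neck theorem.
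\end{rem}

\section{A length estimate for approximate biharmonic maps}\label{sec:length}

Fix $p\in S^4$ and let $S^3$ be the equator orthogonal to $p$. We identify $Z=\Real\times S^3$ with $S^4\setminus\set{\pm p}$ by
\begin{equation*}
(s,\theta)\mapsto\rho(s)\theta-\eta(s)p,\qquad \rho=\frac1{\cosh s},\quad \eta=\tanh s .
\end{equation*}
The round metric becomes $\rho^2(ds^2+d\theta^2)$. The operators $\nabla$, $\dv$ and $\triangle=\partial_s^2+\triangle_{S^3}$, and integrals over $Z$, refer to the product metric $ds^2+d\theta^2$. A prime means $\partial_s$. Norms with no domain indicated, and the $L^2$ inner product $\langle\cdot,\cdot\rangle$, are taken on the slice $\set{s}\times S^3$, so they are functions of $s$. Constants $C$ depend only on $N\subset\Real^K$.

\begin{thm}\label{thm:length}
Let $u:S^4\to N$ be smooth and put $A=1+E(u)+\norm{\tau(u)}_{L^2(S^4)}$. Then
\begin{equation*}
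\int_\Real\norm{u'}_{L^2}ds\leq CA .
\end{equation*}
\end{thm}

Since $e^{s}\theta$ and $e^{-s}\theta$ are smooth (stereographic) coordinates near $p$ and $-p$, all derivatives of $u$ of positive order are $O(e^{-\abs{s}})$ on $Z$. We use this only qualitatively, to justify convolutions and to discard boundary terms.

\subsection{the equation on the cylinder}

Set $L=\triangle^2-4\partial_s^2$. From $\triangle_{S^4}v=\rho^{-4}\dv(\rho^2\nabla v)$, $\rho'=-\eta\rho$ and $\eta'=\rho^2=1-\eta^2$, we get
\begin{equation*}
\triangle_{S^4}v=\rho^{-2}(\triangle-2\eta\partial_s)v,\qquad
\rho^4(\triangle_{S^4}-2)(\rho^{-2}v)=(\triangle+2\eta\partial_s)v .
\end{equation*}
Composing the two and using $\eta'+\eta^2=1$ gives
\begin{equation}\label{eqn:paneitz}
\rho^4(\triangle_{S^4}^2-2\triangle_{S^4})=(\triangle+2\eta\partial_s)(\triangle-2\eta\partial_s)=L,
\end{equation}
which is a case of the conformal covariance of the Paneitz operator. Apply (\ref{eqn:paneitz}) to $u$, multiply by $u$ and integrate over $Z$. The result is
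\begin{equation}\label{eqn:I}
I(u):=\int_Z\abs{\triangle u}^2+4\abs{u'}^2=E(u)+2\int_{S^4}\abs{\nabla_{S^4}u}^2dv .
\end{equation}
The first nonzero eigenvalue of $S^4$ is $4$, so $E(u)\leq I(u)\leq\frac32E(u)$.

By (\ref{eqn:paneitz}), the part of $Lu$ tangent to $N$ is
\begin{equation*}
F:=P(u)Lu=\rho^4\left(\tau(u)-2P(u)\triangle_{S^4}u\right),
\end{equation*}
and hence
\begin{equation}\label{eqn:F}
\norm{\rho^{-2}F}_{L^2(Z)}\leq\norm{\tau(u)}_{L^2(S^4)}+2E(u)^{1/2}\leq A .
\end{equation}
We write the normal part in the usual divergence form.

\begin{lem}\label{lem:equation}
We have $Lu=f+\dv V$, where $f$ and $V$ are bounded with all their derivatives and
\begin{equation*}
\int_\Real\left(\norm{f}_{L^1}+\norm{V}_{L^{4/3}}\right)ds\leq CA .
\end{equation*}
\end{lem}

\begin{proof}
Let $w=\abs{\nabla^2u}+\abs{\nabla u}^2+\abs{\nabla u}$. By the Bochner formula and the boundedness of $u$,
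\begin{gather*}
\int_Z\abs{\nabla^2u}^2+2\abs{\nabla_{S^3}u}^2=\int_Z\abs{\triangle u}^2,\\
\int_Z\abs{\nabla u}^4=-\int_Zu\cdot\dv(\abs{\nabla u}^2\nabla u)\leq C\int_Z\abs{\nabla u}^2\abs{\nabla^2u}.
\end{gather*}
With the Cauchy--Schwarz inequality, these give $\int_Zw^2\leq CI(u)\leq CA$.

Let $Q=\mathrm{Id}-P(u)$, so that $\abs{\nabla Q}\leq C\abs{\nabla u}$ and $\abs{\nabla^2Q}\leq Cw$. Differentiating $Q\nabla u=0$ gives $Q\triangle u=-\nabla Q\cdot\nabla u$ and $Qu''=-Q'u'$. By the product rule,
\begin{equation*}
Q\triangle^2u=\triangle(Q\triangle u)-2\dv\left((\nabla Q)\triangle u\right)+(\triangle Q)\triangle u .
\end{equation*}
Therefore $Lu=F+Q\triangle^2u-4Qu''=f+\dv V$, where
\begin{equation*}
f=F+(\triangle Q)\triangle u+4Q'u',\qquad V=-\nabla(\nabla Q\cdot\nabla u)-2(\nabla Q)\triangle u .
\end{equation*}
Since $\abs{f}\leq\abs{F}+Cw^2$ and $\rho^2\in L^2(Z)$, (\ref{eqn:F}) gives $\int_Z\abs{f}\leq CA$. Since $\abs{V}\leq C\abs{\nabla u}w$, H\"older's inequality and the embedding $W^{1,2}(S^3)\subset L^4(S^3)$, applied to $\abs{\nabla u}$, give
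\begin{equation*}
\norm{V}_{L^{4/3}}\leq C\norm{\nabla u}_{L^4}\norm{w}_{L^2}\leq C\norm{w}_{L^2}^2 .
\end{equation*}
Integrating in $s$ finishes the proof.
\end{proof}

\subsection{a linear estimate}

The eigenvalues of $1-\triangle_{S^3}$ are $k^2$, $k=1,2,\dots$. Let $v_k$ be the component of $v$ in the $k$-th eigenspace, and for $r\in\Real$ let
\begin{equation*}
\norm{v}_{H^r}^2=\sum_{k\geq1}k^{2r}\norm{v_k}_{L^2}^2 .
\end{equation*}
Thus $H^{-r}$ is dual to $H^r$, and $\norm{v}_{H^1}^2=\norm{v}_{L^2}^2+\norm{\nabla_{S^3}v}_{L^2}^2$. We use the Sobolev embeddings on $S^3$ (see \cite[Chapter 13]{Taylor})
\begin{equation}\label{eqn:sobolev}
H^{3/4}\subset L^4,\qquad H^{7/4}\subset W^{1,4}\subset L^\infty .
\end{equation}

\begin{lem}\label{lem:linear}
Suppose that $Lu=f+\dv V$ on $Z$, where $u$, $f$ and $V$ are smooth and bounded with all their derivatives. Then
\begin{equation*}
\int_\Real\left(\norm{\triangle_{S^3}u}_{L^2}+\norm{u'''}_{H^{-1}}\right)ds\leq C\int_\Real\left(\norm{f}_{L^1}+\norm{V}_{L^{4/3}}\right)ds .
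\end{equation*}
\end{lem}

\begin{proof}
Write $V=b\,\partial_s+Y$ with $Y$ tangent to $S^3$, and put $a=f+\dv_{S^3}Y$. Then $Lu=a+b'$, and by (\ref{eqn:sobolev}) and duality,
\begin{equation}\label{eqn:ab}
\norm{a}_{H^{-7/4}}+\norm{b}_{H^{-3/4}}\leq C\left(\norm{f}_{L^1}+\norm{V}_{L^{4/3}}\right).
\end{equation}
On the $k$-th eigenspace the equation reads
\begin{equation}\label{eqn:ode}
\left(\partial_s^2-(k-1)^2\right)\left(\partial_s^2-(k+1)^2\right)u_k=a_k+b_k' .
\end{equation}

For $k\geq2$, this ODE has the fundamental solution
\begin{equation*}
G_k(s)=\frac1{8k}\left(\frac{e^{-(k-1)\abs{s}}}{k-1}-\frac{e^{-(k+1)\abs{s}}}{k+1}\right).
\end{equation*}
It is of class $C^2$, and its third derivative jumps by $1$ at $0$. Below, derivatives of $G_k$ are taken pointwise on $s\neq0$. The homogeneous ODE has no nonzero bounded solution, so
\begin{equation}\label{eqn:rep}
u_k=G_k*a_k+G_k'*b_k,\qquad u_k'''-b_k=G_k'''*a_k+G_k^{(4)}*b_k .
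\end{equation}
For $0\leq j\leq4$ we have $8k\,|G_k^{(j)}(s)|=\abs{\psi(k+1)-\psi(k-1)}$, where $\psi(\mu)=\mu^{j-1}e^{-\mu\abs{s}}$. Since $\abs{d\psi/d\mu}\leq C\mu^{j-2}e^{-\mu\abs{s}/2}$ and $[k-1,k+1]\subset[k/2,2k]$, the mean value theorem gives
\begin{equation}\label{eqn:kernel}
|G_k^{(j)}(s)|\leq Ck^{j-3}e^{-k\abs{s}/4}\leq Ck^{j-15/4}\kappa(s),\qquad\kappa(s)=\abs{s}^{-3/4}e^{-\abs{s}/8}.
\end{equation}

For $k=1$, (\ref{eqn:ode}) is a second order equation for $u_1''$, whose only bounded solution is $u_1''=\Gamma*(a_1+b_1')$ with $\Gamma=-\frac14e^{-2\abs{s}}$. Hence $u_1'''-b_1=\Gamma'*a_1+\Gamma''*b_1$, where the pointwise derivatives satisfy $\abs{\Gamma'}+\abs{\Gamma''}\leq C\kappa$.

Together with (\ref{eqn:rep}) and (\ref{eqn:kernel}), this shows that for every $k\geq1$,
\begin{equation*}
(k^2-1)\norm{u_k}_{L^2}+k^{-1}\norm{u_k'''-b_k}_{L^2}\leq C\kappa*\left(k^{-7/4}\norm{a_k}_{L^2}+k^{-3/4}\norm{b_k}_{L^2}\right).
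\end{equation*}
Take the $\ell^2$ norm in $k$. By Minkowski's integral inequality,
\begin{equation*}
\norm{\triangle_{S^3}u}_{L^2}+\norm{u'''-b}_{H^{-1}}\leq C\kappa*\left(\norm{a}_{H^{-7/4}}+\norm{b}_{H^{-3/4}}\right).
\end{equation*}
Now integrate in $s$. Since $\kappa\in L^1(\Real)$ and $\norm{b}_{H^{-1}}\leq\norm{b}_{H^{-3/4}}$, the lemma follows from (\ref{eqn:ab}).
\end{proof}

\subsection{proof of Theorem \ref{thm:length}}

Define
\begin{equation*}
J(s)=\langle u''',u'\rangle-\frac12\norm{u''}_{L^2}^2-\norm{\nabla_{S^3}u'}_{L^2}^2+\frac12\norm{\triangle_{S^3}u}_{L^2}^2-2\norm{u'}_{L^2}^2 .
\end{equation*}
We have $L=\partial_s^4+2\triangle_{S^3}\partial_s^2+\triangle_{S^3}^2-4\partial_s^2$, and $u'$ is tangent to $N$. Differentiating $J$ therefore gives the Pohozaev identity
\begin{equation}\label{eqn:poho}
J'=\langle Lu,u'\rangle=\langle F,u'\rangle .
\end{equation}
Also $J\to0$ as $s\to\pm\infty$. Integrate (\ref{eqn:poho}) over $(-\infty,s]$ if $s\leq0$ and over $[s,\infty)$ if $s>0$. On this half-line $\rho\leq\rho(s)$, so by (\ref{eqn:I}) and (\ref{eqn:F}),
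\begin{equation*}
\abs{J(s)}\leq\rho(s)^2\norm{\rho^{-2}F}_{L^2(Z)}\norm{u'}_{L^2(Z)}\leq CA^2\rho(s)^2 .
\end{equation*}
On the other hand, the definition of $J$ gives
\begin{equation*}
\norm{u'}_{H^1}^2\leq\norm{u'''}_{H^{-1}}\norm{u'}_{H^1}+\frac12\norm{\triangle_{S^3}u}_{L^2}^2+\abs{J}.
\end{equation*}
We apply $xy\leq(x^2+y^2)/2$ to the first term on the right and take square roots:
\begin{equation*}
\norm{u'}_{H^1}\leq\norm{u'''}_{H^{-1}}+\norm{\triangle_{S^3}u}_{L^2}+CA\rho .
\end{equation*}
By Lemmas \ref{lem:equation} and \ref{lem:linear}, the integral of the right hand side over $\Real$ is at most $CA$. This proves Theorem \ref{thm:length}.\qed

\section{bounding width by energy and bi-tension}\label{sec:width}

Let $\tilde N\to N$ be a connected regular cover with the lifted metric, and let $d$ be its distance function. Following \cite{LY}, the width of $u:S^4\to N$ is
\begin{equation*}
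W(u)=\max_{p,q\in S^4}d(\tilde u(p),\tilde u(q)),
\end{equation*}
where $\tilde u$ is a lift of $u$. Lifts exist because $S^4$ is simply connected, and any two differ by an isometry of $\tilde N$.

\begin{lem}\label{lem:width}
There is a constant $C_0$, depending only on $N\subset\Real^K$, such that (\ref{eqn:width}) holds for every smooth $u:S^4\to N$.
\end{lem}

\begin{proof}
Let $p\in S^4$ and use the coordinates of Section \ref{sec:length} based at $p$. Joining $p$ to $x=(s,\theta)$ along a meridian, we get
\begin{equation*}
d(\tilde u(p),\tilde u(x))\leq\int_\Real\abs{u'(\sigma,\theta)}d\sigma .
\end{equation*}
Integrate this against $dv=\rho^4\,ds\,d\theta$. By Theorem \ref{thm:length},
\begin{equation*}
\int_{S^4}d(\tilde u(p),\tilde u(x))\,dv(x)\leq C\int_\Real\norm{u'}_{L^1}ds\leq CA,
\end{equation*}
with $C$ independent of $p$. To conclude, average over $x\in S^4$ the inequality
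\begin{equation*}
d(\tilde u(p),\tilde u(q))\leq d(\tilde u(p),\tilde u(x))+d(\tilde u(q),\tilde u(x)).\qedhere
\end{equation*}
\end{proof}

\section{proof of the main theorem}\label{sec:proof}

We now take $N=M=M'\#T^m$. Let $D\subset M'$ be the closed ball used to form the connected sum, and let $X=M'\setminus\operatorname{int}D$, which we also regard as a subset of $M$. The cover $\Real^m\to T^m$ induces a regular cover $\pi:\tilde M\to M$ with group $\mathbb Z^m$. Here $\tilde M$ is $\Real^m$ with a lattice of balls replaced by disjoint copies $X_0,X_1,X_2,\dots$ of $X$. Widths are measured in this cover. Since $\tilde M$ is complete and the deck group acts properly discontinuously, a bounded set meets only finitely many $X_j$. Hence
\begin{equation*}
d_j:=d(X_0,X_j)\to\infty .
\end{equation*}

\begin{lem}\label{lem:data}
There are a constant $\Lambda$ and smooth maps $\phi_j:S^4\to M$, $j\geq1$, such that $E(\phi_j)\leq\Lambda$ and every map homotopic to $\phi_j$ has width at least $d_j$.
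\end{lem}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any $j$ with $d_j\geq2C_0(1+\Lambda)$, and let $u$ be a smooth solution of (\ref{eqn:flow}) on $[0,T)$ with $u(0)=\phi_j$. Then
\begin{equation}\label{eqn:decay}
\frac d{dt}E(u(t))=2\int_{S^4}\triangle_{S^4}^2u\cdot\partial_tu\,dv=-2\norm{\tau(u(t))}_{L^2(S^4)}^2 ,
\end{equation}
so $E(u(t))\leq\Lambda$. Since $u(t)$ is homotopic to $\phi_j$, we also have $W(u(t))\geq d_j$. Lemma \ref{lem:width} now gives $\norm{\tau(u(t))}_{L^2(S^4)}\geq d_j/(2C_0)$ for all $t<T$. The energy is nonnegative, so (\ref{eqn:decay}) forces
\begin{equation*}
T\leq\frac{2C_0^2\Lambda}{d_j^2}.
\end{equation*}
Thus the flow from $\phi_j$ becomes singular in finite time for all large $j$, and these times tend to zero. Finally, a fixed map has finite width, so it is homotopic to only finitely many $\phi_j$. The $\phi_j$ therefore lie in infinitely many homotopy classes.
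\end{proof}

It remains to construct the initial maps. As in \cite{LY}, where the idea is taken from \cite{CL}, they consist of two essential spheres joined by a curve. Writing them on the cylinder lets us compute $I(\phi_j)$ exactly.

\begin{proof}[Proof of Lemma \ref{lem:data}]
Fix coordinates $(s,\theta)$ as in Section \ref{sec:length}, and choose a smooth map $h:S^4\to M'$ that is not null-homotopic. Since $m>4$, its image misses a ball. After composing with a diffeomorphism of $M'$, we may assume that $h(S^4)\subset X$. After precomposing with a smooth degree one map of $S^4$ that collapses the cap $\set{s\geq-1}$, we may also assume that $h$ has a constant value $y$ on this cap. Let $h_j:S^4\to X_j$ and $y_j\in X_j$ be the copies of $h$ and $y$.

Take any smooth curve $\gamma:[0,1]\to\tilde M$ from $y_0$ to $y_j$ that is constant near both ends. For $R>0$, set
\begin{equation*}
\tilde\phi_j(s,\theta)=
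\begin{cases}
h_0(s,\theta),&s\leq0,\\
\gamma(s/R),&0\leq s\leq R,\\
h_j(R-s,\theta),&s\geq R,
\end{cases}
\qquad\phi_j=\pi\circ\tilde\phi_j .
\end{equation*}
The reflection $s\mapsto R-s$ is an isometry of $Z$ and extends to a diffeomorphism of $S^4$. Hence $\phi_j$ is smooth on $S^4$, and with $\beta=\pi\circ\gamma:[0,1]\to\Real^K$, (\ref{eqn:I}) gives
\begin{equation*}
E(\phi_j)\leq I(\phi_j)=2I(h)+|S^3|\int_0^1\left(\frac{|\ddot\beta|^2}{R^3}+\frac{4|\dot\beta|^2}R\right).
\end{equation*}
Choosing $R$ large, depending on $j$, we get $E(\phi_j)\leq\Lambda:=2I(h)+1$.

The quotient map $c:M'\to M'/D$ is a homotopy equivalence, so $c\circ h$ is not null-homotopic. Let $c_i:\tilde M\to M'/D$ be the continuous map that is a copy of $c$ on $X_i$ and sends the rest of $\tilde M$ to the point $c(D)$. Then $c_0\circ\tilde\phi_j$ equals $c\circ h$ for $s\leq0$, and equals $c_0(\gamma(\min\set{s/R,1}))$ for $s\geq0$. Replacing the $1$ in this formula by a parameter that decreases to $0$ deforms $c_0\circ\tilde\phi_j$ to $c\circ h$. So $c_0\circ\tilde\phi_j$ is not null-homotopic. After the reflection $s\mapsto R-s$, the same argument applies to $c_j\circ\tilde\phi_j$.

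If $v$ is homotopic to $\phi_j$, lifting the homotopy gives a lift $\tilde v$ homotopic to $\tilde\phi_j$. Neither $c_0\circ\tilde v$ nor $c_j\circ\tilde v$ can be constant. Hence the image of $\tilde v$ meets both $X_0$ and $X_j$, and $W(v)\geq d_j$.
\end{proof}

\end{document}
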